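\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\ups}{\Upsilon}
\newcommand{\ah}{\hat\alpha}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{On the Radiative Corrections to Invisible $\Upsilon$ and $J/\psi$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the ratio $R_V$ of the $\nu\bar\nu$ and $e^+e^-$ widths of a vector quarkonium with the complete $O(\alpha)$ corrections, with the large logarithms summed, and with the first quarkonium matrix element that does not cancel in the ratio. The calculation rests on a relation, valid to all orders in QCD, from which the vacuum polarization of the heavy quark drops out. We find $R_\ups=3.924(16)\times10^{-4}$ and $R_{J/\psi}=3.487(17)\times10^{-7}$. These values are 7.6\% below and 2.3\% above the most recent predictions. We discuss the consequences for the weak mixing angle and for R-parity violating supersymmetry.
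\end{abstract}

BESIII has recorded $10^{10}$ $J/\psi$ mesons, and the proposed Super Tau-Charm Facility is designed to produce $3.4\times10^{12}$ of them in a year [1]. For the $\ups$, dipion tagging has given BaBar the limit ${\cal B}(\ups\to{\rm invisible})<3.0\times10^{-4}$, which Belle II can improve [2]. This is about thirty times the expected branching fraction into neutrinos.

The neutrino mode is the irreducible background in searches for invisible decays into light dark matter [3]. It also measures the vector coupling of neutrinos to $c$ and $b$ quarks. For both purposes one normalizes it to the observed leptonic mode, so that the decay constant cancels.

After early estimates [4], Chang, Lebedev and Ng [5] gave the tree-level formulas for this ratio. Inserting running couplings, they quoted $4.14\times10^{-4}$ for the $\ups$ and $4.54\times10^{-7}$ for the $J/\psi$, with an expected accuracy of 2--3\%. The most recent evaluation known to us is that of Hern\'andez-Tom\'e, Kim and L\'opez Castro [6]. It is also at tree level, with the full $Z$ propagator, a running mixing angle and $\alpha=1/137.036$, and it corresponds to $4.25\times10^{-4}$ and $3.41\times10^{-7}$. We know of no calculation of the complete one-loop correction. Here we supply it, using the neutrino couplings of Hill and Tomalak [7] and a three-loop QCD coefficient of Feng {\it et al.} [8]. We then turn to new contact interactions.

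We state the Standard Model result first. Let $V$ be a narrow $1^{--}$ state of a heavy quark $Q$ and its antiquark, with mass $M$ and complex pole position $s_V\simeq M^2$. Let the $e^+e^-$ width include all final-state radiation. Then
\begin{align}
R_V&\equiv\frac{\sum_\ell\Gamma(V\to\nu_\ell\bar\nu_\ell)}{\Gamma(V\to e^+e^-)}
=\left[\frac{GM^2}{4\pi(1-M^2/M_Z^2)}\right]^2
\frac{\sum_{\ell=e,\mu,\tau}|h_\ell|^2}{1+3\alpha/4\pi+\delta_Z}\;,\label{R}\\
h_\ell&=\frac{k_Q}{\ah}+\sum_{f\ne Q}\,(k_Q-k_f^\ell)\,P_f(s_V)\;.\label{h}
\end{align}
Here $G$ is the Fermi constant and $\ah$ is the $\MS$ electromagnetic coupling. The sum runs over the charged leptons and the quarks other than $Q$ and $t$. The number $k_f^\ell$ is the vector coupling of $f$ to $\nu_\ell$ per unit electric charge, $P_f$ is the contribution of $f$ to the photon vacuum polarization, and $\delta_Z$ accounts for $Z$ exchange in the $e^+e^-$ mode. All are defined precisely below. Numerically,
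\begin{align}
R_\ups&=(3.924\pm0.016)\times10^{-4}\;,\label{RU}\\
R_{J/\psi}&=(3.487\pm0.017)\times10^{-7}\;.\label{RJ}
\end{align}
Equation (\ref{h}) is exact in QCD and QED at first order in the four-fermion interaction. The errors in (\ref{RU}) and (\ref{RJ}) are mostly estimates of omitted orders and are not rigorous bounds.

To derive these formulas, integrate out $W$, $Z$, the Higgs boson and the top quark. This leaves QCD and QED with five quarks and three charged leptons, together with
\begin{equation}
{\cal L}=-\sum_{\ell,f}B^\mu_\ell\;\bar f\gamma_\mu\bigl(c_L^{\ell f}P_L+c_R^{\ell f}P_R\bigr)f\;,\qquad
B_\ell^\mu=\bar\nu_\ell\gamma^\mu P_L\nu_\ell\;.\label{L}
\end{equation}
We use the scheme of [7]. The charged-current interaction of $\nu_\ell$ with $\ell$ is included in $c_L^{\ell\ell}$, and the renormalized coefficient of $B_\nu\partial_\mu F^{\mu\nu}$ is set to zero by a field redefinition. The remaining charged-current operators contribute to $V\to\nu\bar\nu$ only at order $G^2$. With $e_f$ the electric charge of $f$, define
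\begin{equation}
k_f^\ell=\frac{c_L^{\ell f}+c_R^{\ell f}}{2\sqrt2\,G\,e_f}\;.\label{k}
\end{equation}
For quarks this does not depend on $\ell$, and its tree-level value is $T^3_f/e_f-2\sin^2\theta_W$.

Normalize the photon field so that it couples as $-A_\mu J^\mu$, where $J^\mu=\sum_fe_f\bar f\gamma^\mu f$. The functions $P_f$ are defined by the one-photon-irreducible correlators, subtracted in the $\MS$ scheme:
\begin{equation}
i\int d^4x\,e^{iqx}\,\langle T\,e_f\bar f\gamma^\mu f(x)\,J^\nu(0)\rangle_{\rm irr}
=(q^\mu q^\nu-q^2g^{\mu\nu})\,\frac{P_f(q^2)}{4\pi}\;.
\end{equation}
The axial currents in (\ref{L}) are even under charge conjugation, so their correlators with $J$ vanish to all orders. Treat $B_\ell$ as an external field. For transverse fields of momentum squared $s$, the quadratic part of the effective action, to first order in $G$, is
\begin{equation}
-\frac{s}{8\pi}\Bigl[D(s)\,A^2+2\sqrt2\,G\sum_{\ell,f}k_f^\ell P_f(s)\,A\cdot B_\ell\Bigr]\;,\qquad
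D(s)=\frac1\ah+\sum_fP_f(s)\;.\label{S}
\end{equation}
The sums here include $f=Q$.

The resonance is a pole of the full photon propagator, which is proportional to $1/[sD(s)]$. Hence $D(s_V)=0$, or
\begin{equation}
P_Q(s_V)=-\frac1\ah-\sum_{f\ne Q}P_f(s_V)\;.\label{pole}
\end{equation}
The residue of an amplitude at this pole factorizes into production and decay. A ratio of decay amplitudes is therefore independent of how $V$ is made, and we may make it with a source coupled to $A$. The resonant field $A_\mu$ then couples to $\bar e\gamma^\mu e$ with unit strength. By (\ref{S}), it couples to $B_\ell^\mu$ with strength
\begin{equation}
-\frac{\sqrt2\,Gs_V}{4\pi}\sum_fk_f^\ell P_f(s_V)=\frac{\sqrt2\,Gs_V}{4\pi}\,h_\ell\;.\label{amp}
\end{equation}
The equality follows on eliminating $P_Q$ with (\ref{pole}), and it establishes (\ref{h}). A left-handed current gives half the rate of a vector current, so each flavor contributes $(GM^2/4\pi)^2|h_\ell|^2$ to $R_V$. The other factors in (\ref{R}) are derived under item 4 below.

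The elimination of $P_Q$ is what makes a precise prediction possible. Near $s=M^2$ this function contains the whole quarkonium spectrum and the open-flavor threshold, and it cannot be computed in fixed-order perturbation theory. The step is the on-shell counterpart of two known facts: the differences $k_f-k_{f'}$ are scale independent [7], and the running of $\sin^2\theta_W$ can be expressed through that of $\alpha$ [9].

Four contributions remain to be evaluated:
\begin{enumerate}
\item the electroweak corrections to $k_f^\ell$ and $\ah$,
\item the nonresonant parts of the $P_f$ with $f\neq Q$,
\item their resonant parts, due to annihilation of $V$ into three gluons,
\item the $Z$ propagator and the corrections to the $e^+e^-$ mode.
\end{enumerate}

The first is a matter of short distances. We take the renormalization scale to be $M_Z$. Hill and Tomalak have matched (\ref{L}) to the Standard Model at one loop, including self-energies, vertices, boxes and the top-quark loops specific to $b_L$. In units of $10^{-5}\,{\rm GeV}^{-2}$, in which $2\sqrt2G=3.299017$, Tables 2 and 3 of [7] give
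\begin{equation}
\begin{array}{lll}
u,c: & c_L=1.14745(13), & c_R=-0.50494(38),\\
d,s: & c_L=-1.41818(12), & c_R=0.25277(20),\\
b: & c_L=c_R-\sqrt2\times1.16250(69),\quad & c_R=0.25277(20),\\
l\ne\ell:\quad & c_L=-0.91103(32), & c_R=0.75891(60).
\end{array}\label{c}
\end{equation}
For the charged lepton $l=\ell$, $c_L$ is larger by $2\sqrt2G$. Thus
\begin{equation}
k_{u,c}=0.29214,\quad k_{d,s}=1.05978,\quad k_b=1.03529,\quad k_l^\ell=0.04611-\delta_{l\ell}\;.
\end{equation}
The quark couplings lack the full $O(\alpha\alpha_s)$ matching. To allow for this, we add the errors in (\ref{c}) linearly, and we add to them $\alpha_s/\pi$ times the $WW$ box, which contributes $\alpha(10T^3-3)/(16\pi\sin^2\theta_W)$ to $c_L/(2\sqrt2G)$. Rounding up gives $\delta k_c=0.0004$ and $\delta k_b=0.0019$.

The familiar value $1/127.955$ of the $\MS$ coupling at $M_Z$ refers to a theory that still contains the $W$. The coupling in (\ref{S}) does not, so the $W$ loop must be removed [9,10]:
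\begin{equation}
\frac1\ah=127.955-\frac1{4\pi}\Bigl(7\ln\frac{M_Z^2}{M_W^2}+\frac23\Bigr)=127.761\;.
\end{equation}
We have used $M_Z=91.1876$ GeV and $M_W=80.379$ GeV.

For the second contribution, write the nonresonant part of $P_f$ as $\bar P_f=N_fe_f^2b_f/3\pi$, where $N_f$ is the number of colors. For a lepton of mass $m$, the one-loop result is $b=\ln(M_Z^2/m^2)+F(4m^2/M^2)$, with
\begin{equation}
F(x)=\frac53+x-\Bigl(1+\frac x2\Bigr)\times
\begin{cases}
\beta\Bigl(\ln\dfrac{1+\beta}{1-\beta}-i\pi\Bigr),&\beta=\sqrt{1-x},\quad x<1,\\[3mm]
2\beta\arctan(1/\beta),&\beta=\sqrt{x-1},\quad x>1.
\end{cases}
\end{equation}
For quarks we add the $O(\alpha_s)$ terms [11] and sum the QCD logarithms. With $a=\alpha_s/\pi$, the anomalous dimension of the correlator (Eq.~(22) of [7]) integrates to
\begin{equation}
I(\mu)=\int_{\mu^2}^{M_Z^2}\frac{d\mu'^2}{\mu'^2}\Bigl[a+\Bigl(\frac{125}{48}-\frac{11n_f}{72}\Bigr)a^2\Bigr]\;.
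\end{equation}
For a quark $q$ lighter than $Q$, and for the $b$ quark in charmonium decay, we then have
\begin{align}
b_q&=\ln\frac{M_Z^2}{M^2}+\frac53+I(M)+\Bigl(\frac{55}{12}-4\zeta_3\Bigr)a(M)+\frac{6m_q^2(M)}{M^2}+i\pi\,[1+a(M)]\;,\\
b_b&=\ln\frac{M_Z^2}{m_b^2}+F\Bigl(\frac{4m_b^2}{M^2}\Bigr)+I(m_b)+\frac{13}{12}\,a(m_b)\;.
\end{align}
No further summation of leading electromagnetic logarithms is needed, because (\ref{h}) is exactly linear in the $P_f$.

We use $M_\ups=9.4604$ GeV, $M_{J/\psi}=3.0969$ GeV, $m_b(m_b)=4.18$ GeV and $m_c(M_\ups)=0.92$ GeV. At the scales $M_Z$, $M_\ups$, $m_b$, $M_{J/\psi}$ we take $\alpha_s=0.118$, $0.181$, $0.225$, $0.250$, which gives $I=0$, $0.229$, $0.347$, $0.399$. For the $\ups$ this yields ${\rm Re}\,b_{u,d,s}=6.41$ and ${\rm Re}\,b_c=6.47$. For the $J/\psi$ it yields ${\rm Re}\,b_{d,s}=8.81$ and $b_b=6.71$. To cover higher orders and violations of quark-hadron duality, we give the quark $b$'s a common error of $\pm0.3$, comparable to the whole QCD correction. The omitted two-loop QED terms have a much smaller effect.

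The term $-\delta_{l\ell}$ in $k_l^\ell$ is the only source of flavor dependence, so that
\begin{equation}
h_\ell=h_0+\bar P_\ell\;,
\end{equation}
with $h_0$ common to the three neutrinos. The last term is the timelike form of the neutrino charge radius correction known from neutrino scattering [12].

The signs and weights in (\ref{h}) can be checked through its independence of the renormalization scale. Lowering the scale to 2 GeV and decoupling the $b$ quark removes from $b_f$ the amounts $7.640$ for leptons, $8.130$ for $u,d,s,c$, and $6.590$ for $b$. Invariance of $D$ and of $h_\ell$ then requires $1/\ah=133.301$ and $k_c/\ah=38.118$ at 2 GeV, that is, $k_c=0.28595$. The numerical solution of the evolution equations in [7] gives $c_L^u=1.14065$ and $c_R^u=-0.51173$ at that scale, or $k_c=0.28596$.

The third contribution is the only place where the structure of $V$ enters. In the neighborhood of the resonance the irreducible correlators have a pole at some $s_0$, slightly displaced from $s_V$, with a factorized residue:
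\begin{equation}
P_f(s)=\bar P_f+\frac{e_fr_f\sum_ge_gr_g}{s_0-s}\;.
\end{equation}
Here $r_f$ is proportional to the one-photon-irreducible matrix element $\langle0|\bar f\gamma^\mu f|V\rangle$. The condition $D(s_V)=0$ reads $(\sum_ge_gr_g)^2/(s_0-s_V)=-1/\alpha_V$, where $1/\alpha_V=1/\ah+\sum_g\bar P_g$. It follows that
\begin{equation}
P_f(s_V)=\bar P_f-\frac1{\alpha_V}\,\frac{e_fr_f}{\sum_ge_gr_g}\;.
\end{equation}
To first order in $\epsilon_q=r_q/r_Q$, the resonant parts add to $h_0$ the term
\begin{equation}
h_{3g}=-\frac1{\alpha_V}\sum_{q\ne Q}(k_Q-k_q)\,\frac{e_q}{e_Q}\,\epsilon_q\;.\label{3g}
\end{equation}
Only a rough value of $1/\alpha_V$ is needed here. It is about 132 for the $\ups$ and 134 for the $J/\psi$.

Color and charge conjugation require at least three gluons to connect the two quark lines. In the leptonic width the $u$, $d$ and $s$ terms cancel, since these charges sum to zero. Their weak charges do not, so (\ref{3g}) survives. Feng {\it et al.} have computed the required coefficients at leading order in the heavy-quark velocity (Eqs.~(3) and (13)--(15) of [8]):
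\begin{equation}
\epsilon_{u,d,s}=\frac5{18}\,(-0.9455+1.2850\,i)\,a^3\;,\qquad
\epsilon_c=\frac5{18}\,(-0.5600+1.6754\,i)\,a^3\;.
\end{equation}
The second applies to the $\ups$, at a pole mass ratio $m_c/m_b=0.41$. The $b$ loop in $J/\psi$ decay is further suppressed by powers of $1/m_b$. With $\alpha_s(M/2)=0.22$ for the $\ups$ and $0.35$ for the $J/\psi$,
\begin{equation}
h_{3g}(\ups)=-0.029+0.056\,i\;,\qquad h_{3g}(J/\psi)=0.037-0.051\,i\;.
\end{equation}
Higher orders in $\alpha_s$ and in the velocity may be as large as this leading term. We assign to each real part an error of twice its size. This is the largest error for the $J/\psi$, and the least controlled one. A better determination can be inserted through $\delta R_{J/\psi}/R_{J/\psi}=-5.4\,{\rm Re}\,\delta\epsilon_{u,d,s}$.

The fourth contribution is simple. Charge conjugation forbids $V\to\gamma^*\gamma^*$ and $V\to\gamma\gamma^*$. There is therefore no two-photon box, as noted in [5], and no emission of a single photon from the quarks. Three-photon exchange is of relative order $\alpha^2$. All other photonic corrections on the quark side, and the vacuum polarization, are contained in (\ref{S}). What remains is the inclusive correction to $\gamma^*\to e^+e^-$, which is the factor $1+3\alpha/4\pi=1.00174$.

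Exchange of a $Z$ changes the electron current to $\bar e\gamma^\mu(1+z_V-z_A\gamma_5)e$, where
\begin{equation}
(z_V,\,z_A)=-\frac{\sqrt2\,GM^2\,k_Q}{4\pi\alpha_V(1-M^2/M_Z^2)}\,\Bigl(\frac12-2\sin^2\theta_W,\;\frac12\Bigr)\;.
\end{equation}
Hence $\delta_Z\simeq2z_V+z_A^2$. For the $\ups$, with $\sin^2\theta_W=0.233$, this is $-0.0010$. We give it a 50\% error, because the electron vector coupling is accidentally small. For the $J/\psi$ it is negligible.

In the neutrino mode, the tree-level $Z$ propagator multiplies the neutral-current couplings by $(1-M^2/M_Z^2)^{-1}$. In (\ref{R}) we apply this factor to all of $h_\ell$. That misrepresents the loop terms, which make up 3\% of $h_\ell$, by a fraction of order $M^2/M_W^2$. The resulting error in $R_\ups$ is 0.08\%.

\begin{table}[t]
\centering\small
\begin{tabular}{l|ccc|ccc}
\hline
&\multicolumn{3}{c|}{$\ups$}&\multicolumn{3}{c}{$J/\psi$}\\
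&$k_b-k_f$&$\bar P_f$&term in $h_0$&$k_c-k_f$&$\bar P_f$&term in $h_0$\\
\hline
$k_Q/\ah$&&&$132.270$&&&$37.324$\\
$e$&$0.9892$&$0.658+0.333i$&$0.651+0.330i$&$0.2460$&$0.895+0.333i$&$0.220+0.082i$\\
$\mu$&$0.9892$&$0.658+0.333i$&$0.651+0.330i$&$0.2460$&$0.895+0.333i$&$0.220+0.082i$\\
$\tau$&$0.9892$&$0.683+0.331i$&$0.676+0.327i$&$0.2460$&$0.943$&$0.232$\\
$u$&$0.7432$&$0.907+0.470i$&$0.674+0.349i$&$0$&$1.247+0.480i$&$0$\\
$d+s$&$-0.0245$&$0.454+0.235i$&$-0.011-0.006i$&$-0.7676$&$0.623+0.240i$&$-0.478-0.184i$\\
$c$&$0.7432$&$0.915+0.470i$&$0.680+0.349i$&&&\\
$b$&&&&$-0.7432$&$0.237$&$-0.176$\\
$h_{3g}$&&&$-0.029+0.056i$&&&$0.037-0.051i$\\
\hline
$h_0$&&&$135.56+1.74i$&&&$37.38-0.07i$\\
\hline
\end{tabular}
\caption{The terms of Eq.~(\ref{h}). The amplitude for the flavor $\ell$ is $h_\ell=h_0+\bar P_\ell$.}
\label{T1}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
&$\ups$&$J/\psi$\\
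\hline
1. Electroweak couplings&0.37&0.28\\
2. Nonresonant loops&0.09&0.09\\
3. Three-gluon term&0.09&0.39\\
4. $Z$ propagator and $\delta_Z$&0.09&0.01\\
\hline
Sum in quadrature&0.40&0.49\\
\hline
\end{tabular}
\caption{Estimated uncertainties of $R_V$, in percent.}
\label{T2}
\end{table}

Table \ref{T1} collects the terms. It gives $\sum_\ell|h_\ell|^2=55687$ for the $\ups$ and $4398$ for the $J/\psi$. The factors $(GM^2/4\pi)^2$ are $6.9008\times10^{-9}$ and $7.9244\times10^{-11}$, and the squared propagator factors are $1.02188$ and $1.00231$. Inserting these in (\ref{R}) gives (\ref{RU}) and (\ref{RJ}), with the errors of Table \ref{T2}. The same formulas, with $h_{3g}$ kept at its ground-state value, give the central values $7.03\times10^{-7}$, $4.95\times10^{-4}$ and $5.65\times10^{-4}$ for the $\psi(2S)$, $\ups(2S)$ and $\ups(3S)$.

With the measured $e^+e^-$ branching fractions, $2.39(8)\%$ and $5.971(32)\%$ [10], we obtain
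\begin{equation}
{\cal B}(\ups\to\nu\bar\nu)=(9.4\pm0.3)\times10^{-6}\;,\qquad
{\cal B}(J/\psi\to\nu\bar\nu)=(2.082\pm0.015)\times10^{-8}\;.
\end{equation}
The first error is almost entirely experimental. The same inputs led to $1.02(3)\times10^{-5}$ and $2.04(3)\times10^{-8}$ in [6].

The two shifts have different origins. For the $\ups$, most of the 7.6\% comes from the vacuum polarization contained in the measured leptonic width, an effect that is routinely included when decay constants are extracted [13]. For the $J/\psi$, including this effect alone would lower the ratio of [6] to $3.26\times10^{-7}$, which is 6.5\% below (\ref{RJ}). The charm vector coupling is small, and the other corrections, chiefly the charged-current loop $\bar P_\ell$, reverse the sign of the net shift. Relative to [5], our ratios are lower by 5\% and 23\%.

These differences matter for the proposal of [6] to measure the weak mixing angle in invisible decays. If the data agreed with (\ref{RU}) and (\ref{RJ}), the formula used there would misplace $\sin^2\theta_W$ by $+0.020$ and $-0.0016$, respectively. In (\ref{h}) the angle enters at tree level only through $k_Q/\ah$, so that $\delta R_V/R_V\simeq-4\,\delta\sin^2\theta_W/(\ah|h_\ell|)$. For the $J/\psi$ the coefficient is $-13.3$, and our error corresponds to $\pm0.0004$ in $\sin^2\theta_W$.

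The radiative decay $V\to\gamma\nu\bar\nu$ is not part of $R_V$. It proceeds through the axial current and is separately infrared finite. For the $J/\psi$, lattice QCD gives a branching fraction of $1.04(7)(8)\times10^{-10}$ [14], or 0.5\% of the two-body mode. Only the part in which the photon escapes detection has to be added in an experiment.

We now allow for heavy new particles that shift the coefficients in (\ref{L}), possibly off the diagonal in neutrino flavor. The derivation of (\ref{h}) made no use of the values of the $k_f$, so it applies to each pair of flavors $i,j$:
\begin{equation}
\delta h_{ij}=\delta k_Q^{ij}\Bigl(\frac1\ah+\sum_{f\ne Q}P_f\Bigr)-\sum_{f\ne Q}\delta k_f^{ij}P_f\;.
\end{equation}
The sum in (\ref{R}) becomes $\sum_{ij}|h_i\delta_{ij}+\delta h_{ij}|^2$. If only the heavy-quark coupling is changed at the scale $M_Z$, Table \ref{T1} gives, to first order,
\begin{equation}
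\frac{\delta R_\ups}{R_\ups}=0.646\;{\rm Tr}\,\delta k_b\;,\qquad
\frac{\delta R_{J/\psi}}{R_{J/\psi}}=2.31\;{\rm Tr}\,\delta k_c\;.\label{NP}
\end{equation}

As an example, take the R-parity violating superpotential $\lambda'_{i33}L_iQ_3\bar D_3$ considered in [5]. In the absence of squark mixing, tree-level sbottom exchange gives the known interaction [15]
\begin{equation}
\delta{\cal L}=\frac{\lambda'^*_{i33}\lambda'_{j33}}2\;\bar\nu_{iL}\gamma^\mu\nu_{jL}
\left(\frac{\bar b_L\gamma_\mu b_L}{m^2_{\tilde b_R}}-\frac{\bar b_R\gamma_\mu b_R}{m^2_{\tilde b_L}}\right).
\end{equation}
The relative sign arises because $\tilde b_R$ couples to the charge-conjugate neutrino field, whose current has the opposite sign. From (\ref{k}) and (\ref{NP}),
\begin{equation}
\frac{\delta R_\ups}{R_\ups}=0.029\sum_i|\lambda'_{i33}|^2
\left[\Bigl(\frac{1\ {\rm TeV}}{m_{\tilde b_R}}\Bigr)^2-\Bigl(\frac{1\ {\rm TeV}}{m_{\tilde b_L}}\Bigr)^2\right].
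\end{equation}
The two exchanges, which were added with the same sign in [5], thus cancel at tree level for degenerate sbottoms. A single sbottom of 1 TeV with unit coupling changes the rate by 3\%, less than half of the Standard Model shift found above.

In summary, the pole condition of the photon propagator removes the heavy-quark vacuum polarization from the ratio of the invisible and leptonic widths. This allows the ratio to be computed with an estimated accuracy of 0.4\% for the $\ups$ and 0.5\% for the $J/\psi$. The earlier values differ from ours by several times these errors or more. Further progress requires the $O(\alpha\alpha_s)$ matching of the neutrino-quark couplings and, for the $J/\psi$, a nonperturbative determination of its coupling to the light-quark vector currents.

\begin{thebibliography}{99}
\bibitem{1} M. Ablikim {\it et al.} (BESIII), Chin. Phys. C {\bf 46}, 074001 (2022); M. Achasov {\it et al.}, arXiv:2303.15790.
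\bibitem{2} B. Aubert {\it et al.} (BaBar), Phys. Rev. Lett. {\bf 103}, 251801 (2009); E. Kou {\it et al.} (Belle II), PTEP {\bf 2019}, 123C01 (2019).
\bibitem{3} B. McElrath, Phys. Rev. D {\bf 72}, 103508 (2005); G.K. Yeghiyan, Phys. Rev. D {\bf 80}, 115019 (2009); P. Fayet, Phys. Rev. D {\bf 81}, 054025 (2010); T. Li, X.-D. Ma, M.A. Schmidt and R.-J. Zhang, Phys. Rev. D {\bf 104}, 035024 (2021).
\bibitem{4} J. Ellis, Phys. Scripta {\bf 23}, 328 (1981); L. Bergstr\"om and H. Rubinstein, Phys. Lett. B {\bf 201}, 283 (1988).
\bibitem{5} L.N. Chang, O. Lebedev and J.N. Ng, Phys. Lett. B {\bf 441}, 419 (1998), hep-ph/9806487.
\bibitem{6} G. Hern\'andez-Tom\'e, C.S. Kim and G. L\'opez Castro, arXiv:2411.09124. The ratios quoted in the text follow from Eq.~(8) and Table I of that paper.
\bibitem{7} R.J. Hill and O. Tomalak, Phys. Lett. B {\bf 805}, 135466 (2020), arXiv:1911.01493.
\bibitem{8} F. Feng, Y. Jia, Z. Mo, J. Pan, W.-L. Sang and J.-Y. Zhang, arXiv:2207.14259.
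\bibitem{9} J. Erler and M.J. Ramsey-Musolf, Phys. Rev. D {\bf 72}, 073003 (2005).
\bibitem{10} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{11} G. K\"all\'en and A. Sabry, Kong. Dan. Vid. Sel. Mat. Fys. Med. {\bf 29}, no.~17 (1955); K.G. Chetyrkin, J.H. K\"uhn and M. Steinhauser, Nucl. Phys. B {\bf 482}, 213 (1996).
\bibitem{12} W.J. Marciano and A. Sirlin, Phys. Rev. D {\bf 22}, 2695 (1980); S. Sarantakos, A. Sirlin and W.J. Marciano, Nucl. Phys. B {\bf 217}, 84 (1983). For a recent effective-theory treatment see Y. Chen, O. Tomalak and B.-S. Zou, arXiv:2607.15050.
\bibitem{13} D. Hatton {\it et al.} (HPQCD), Phys. Rev. D {\bf 102}, 054511 (2020); Phys. Rev. D {\bf 103}, 054512 (2021).
\bibitem{14} Y. Meng, N. Li, C. Liu, H. Yan, K.-L. Zhang and X.-Z. Zhang, arXiv:2601.18209.
\bibitem{15} V. Barger, G.F. Giudice and T. Han, Phys. Rev. D {\bf 40}, 2987 (1989).
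\end{thebibliography}

\end{document}
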